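\documentclass[aps,prl,twocolumn,groupedaddress]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Dark Bose-Fermi and Fermi-Fermi Mixtures of Metastable Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We predict that ultracold metastable helium can be protected from Penning
ionization without being fully spin-stretched. When a magnetic field places a
closed channel one quintet binding energy above the entrance channel, the
colliding pair becomes a pure quintet at short range and decouples from the
ionization continuum, whatever the triplet potential may be. This occurs near
5~G for a new $^3$He*-$^4$He* mixture, and near 2.5~T for the two lowest spin
states of $^3$He*. At microkelvin energies the spin-allowed ionization between
the two components falls by about four and five orders of magnitude
respectively, and the second mixture is a two-component Fermi gas suitable for
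direct evaporation. We give the line shape in closed form, together with a
sharp bound on how far the scattering length can be tuned at a given loss rate.
All results are analytical and have yet to be tested experimentally.
\end{abstract}

\maketitle

A helium atom in the metastable $2\,^3\mathrm{S}_1$ state (He*) stores 19.8~eV.
This makes single atoms easy to detect, but it also allows two of them to
undergo Penning ionization (PI) on contact. Long-lived He* gases rely on a
selection rule: a pair with total electron spin $S=2$ (quintet) cannot ionize
without a spin flip, whereas a pair with $S=0$ or 1 almost always does
\cite{shly94,vass12}. Bose-Einstein condensates were therefore made in a fully
stretched state \cite{bec01}, where the loss constant is about
$10^{-14}$~cm$^3$/s. McNamara \emph{et al.} extended this to a degenerate
mixture of $^3$He* and $^4$He* and reached $T/T_F=0.45$ \cite{mcna06}, a figure
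since lowered to 0.14 \cite{thom23}.

McNamara \emph{et al.} expected their system to be sufficiently stable only with
all atoms fully stretched, and saw this as an obstacle to using scattering
resonances. The restriction is severe for $^3$He*. A single fermionic spin state
has no s-wave collisions, so it cannot be evaporated alone and offers no contact
interaction, a drawback for an atom now proposed for fermionic quantum
simulation \cite{li26}. Later theory searched for Feshbach resonances
\cite{goos10} and included ionization in close-coupling calculations
\cite{cock19,hirs21}, but found none of the resonances readily usable
\cite{hirs21}. Hirsch \emph{et al.} did find that the elastic cross section in
the second-lowest $^3$He*-$^4$He* channel varies by more than an order of
magnitude below 100~G, without identifying a resonance there \cite{hirs21}.

Here we show that full stretching is not necessary. The cancellation of a decay
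by interference is an old idea \cite{fano}; it has been predicted \cite{huts09}
and observed \cite{son22} to reduce losses near Feshbach resonances, and the
circular path of a complex scattering length is also well known \cite{huts07}.
We add that in He* the cancellation is practically complete and that its position
is set by the accurately known quintet potential,
\begin{equation}
\Delta(B_*)\simeq E_v .
\label{magic}
\end{equation}
Here $\Delta$ is the height of a closed threshold above the entrance threshold,
and $E_v$ is the binding energy of a quintet s-wave level. Our Bose-Fermi example
lies in the channel examined by Hirsch \emph{et al.}, and we claim no priority
for its field dependence. We know of no earlier statement of Eq.~(\ref{magic})
for He*, nor of an earlier prediction of a stable two-component $^3$He* gas.

We describe an s-wave collision with reduced mass $\mu$ and energy
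$E=\hbar^2k^2/2\mu$ by
\begin{equation}
\Big[-\frac{\hbar^2}{2\mu}\frac{d^2}{dr^2}+V+H_{\rm at}
+\Big(W-\frac{i\Gamma}{2}\Big)P-E\Big]\psi=0 .
\label{cc}
\end{equation}
$V(r)$ is the quintet potential, $H_{\rm at}$ is the hyperfine and Zeeman energy
measured from the entrance threshold, and $P$ projects onto $S<2$. The exchange
splitting $W(r)$ and the autoionization width $\Gamma(r)\ge0$ decay
exponentially. This is the usual close-coupling model \cite{leo01,cock19}
without the weak spin-dipole interaction, to which we return below. At a radius
$r_0$ inside the repulsive wall of $V$ the quintet amplitudes vanish, and the
others obey any homogeneous condition that emits no flux. At large $r$ the closed
components decay and the entrance component tends to
$(\sin kr-ka\cos kr)/k$. With $\beta=-\mathrm{Im}\,a$, the rate constant in
$\dot n_1=-Kn_1n_2$ is
\begin{equation}
K=\frac{4\pi\hbar}{\mu}\,\frac{\beta}{|1+ika|^2}\le\frac{4\pi\hbar}{\mu}\,\beta .
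\end{equation}

Three states of $^3$He* are needed. In the basis $|m_S,m_I\rangle$ they are
\begin{align*}
|\mathrm{I}\rangle&=|{-1},\downarrow\rangle,\\
|\mathrm{II}\rangle&=\cos\theta\,|{-1},\uparrow\rangle+\sin\theta\,|0,\downarrow\rangle,\\
|\mathrm{III}\rangle&=-\sin\theta\,|{-1},\uparrow\rangle+\cos\theta\,|0,\downarrow\rangle,
\end{align*}
and at low field they become $|F,M_F\rangle=|3/2,-3/2\rangle$,
$|3/2,-1/2\rangle$ and $|1/2,-1/2\rangle$. States II and III are separated by
\begin{equation}
\Delta_{\rm hf}=\sqrt{(\gamma B-|A|/2)^2+2A^2},
\label{hf}
\end{equation}
and $\cos2\theta=(\gamma B-|A|/2)/\Delta_{\rm hf}$. The hyperfine constant is
$|A|/h=4.493$~GHz \cite{rosn70}, and $\gamma/h=27.99$~GHz/T includes the nuclear
moment.

Equation~(\ref{cc}) conserves the total spin projection $M$. We use two blocks
that contain exactly one ionizing spin state, a triplet $|T\rangle$, and write
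$\eta_j=\langle T|j\rangle$ for its overlap with channel $j$. In both, the
entrance channel $|o\rangle$ is the lowest.

The \emph{Bose-Fermi} block has $M=-3/2$. With $|m\rangle_4$ denoting $^4$He*,
its channels are $|o\rangle=|\mathrm{II}\rangle|{-1}\rangle_4$,
$|c\rangle=|\mathrm{I}\rangle|0\rangle_4$ and
$|d\rangle=|\mathrm{III}\rangle|{-1}\rangle_4$, and
$|T\rangle=(|0,\downarrow\rangle|{-1}\rangle_4-|{-1},\downarrow\rangle|0\rangle_4)/\sqrt2$.
At low field $(\eta_o^2,\eta_c^2,\eta_d^2)=(1/3,1/2,1/6)$. Channel $c$ lies at
$\Delta=\gamma B/3$, and channel $d$ at $\Delta_{\rm hf}$.

The \emph{Fermi-Fermi} block has $M=-2$. Its channels are the antisymmetrized
products $|o\rangle=|\mathrm{I}\rangle\wedge|\mathrm{II}\rangle$ and
$|c\rangle=|\mathrm{I}\rangle\wedge|\mathrm{III}\rangle$, and
$|T\rangle=|{-1},\downarrow\rangle\wedge|0,\downarrow\rangle$. Thus
$\eta_o^2=\sin^2\theta$, $\eta_c^2=\cos^2\theta$ and $\Delta=\Delta_{\rm hf}$.

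We begin with an exact bound on the loss. Call $\psi_0$ a \emph{dark state} if it
is a real scattering solution of Eq.~(\ref{cc}) with $\Gamma=0$ whose triplet
amplitude $u_0=\langle T|\psi_0\rangle$ satisfies $u_0(r_0)=u_0'(r_0)=0$. Let
$a_0$ be its real scattering length, and let $u=\langle T|\psi\rangle$ belong to
the true solution at the same field and energy. Integrating the derivatives of
$\psi_0^T\psi'-\psi_0'^T\psi$ and $\psi^\dagger\psi'-\psi'^\dagger\psi$ from
$r_0$ to infinity gives
\begin{equation}
a-a_0=-\frac{i\mu}{\hbar^2}\int\Gamma u_0u\,dr,\qquad
\beta\ge\frac{\mu}{\hbar^2}\int\Gamma|u|^2dr .
\end{equation}
The first relation has no term from $r_0$, because $\psi_0$ vanishes there and
its slope is purely quintet. The second omits the non-negative flux lost through
$r_0$. Since $a_0$ is real, the Cauchy-Schwarz inequality gives
$\beta^2\le|a-a_0|^2\le\beta_0\beta$, so that
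\begin{equation}
\beta\le\beta_0\equiv\frac{\mu}{\hbar^2}\int_{r_0}^\infty\Gamma\,u_0^2\,dr .
\label{bound}
\end{equation}
This holds for absorption of any strength. If ionization is represented entirely
by the condition at $r_0$, the loss is exactly zero.

To locate dark states we need some properties of $V$ alone. Outside the exchange
region, at $r>R\approx14\,a_B$ ($a_B$ is the Bohr radius), let
$f=\kappa^{-1/2}\sin\varphi$ be the regular quintet wave and
$g=\kappa^{-1/2}\cos\varphi$ its partner, with $\kappa$ the local wave number. At
threshold the wave $f+g\tan\delta$ has scattering length
$\bar a[1+\cot(\vartheta+\delta)]$ \cite{grib93}. Here $\bar a=0.47799\,r_6$,
$r_6=(2\mu C_6/\hbar^2)^{1/4}$, and $\vartheta=\Phi+3\pi/8$ modulo $\pi$, where
$\Phi\propto\sqrt\mu$ is the total zero-energy WKB phase. We define
\begin{equation}
a_Q=\bar a(1+\cot\vartheta),\qquad L=\bar a/\sin^2\vartheta .
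\end{equation}
The first is the quintet scattering length. A quintet wave normalized to $r-a_Q$
equals $\pm\sqrt L\,f$ at short range. At energy $-\epsilon$ the decaying
solution is $f+\chi(\epsilon)g$. The real function $\chi$ vanishes at each bound
level, where
\begin{equation}
\chi(\epsilon)\simeq(\epsilon-E_v)\,t_v/\hbar .
\label{chi}
\end{equation}
This defines $t_v$, which for a deep level is half the vibrational period.

In a block of $n$ channels, the solutions with $u_0(r_0)=u_0'(r_0)=0$ are
labelled by their initial slope, a real vector $|q\rangle$ orthogonal to
$|T\rangle$. They form a space of dimension $n-1$, and decay in the closed
channels imposes $n-1$ real linear conditions on it. A dark state therefore
requires the vanishing of a single real determinant, which one field can achieve.

For $W=0$ the channels decouple, and each carries the regular quintet wave at its
own energy. A closed channel must then be empty unless that energy is a bound
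level. When $\Delta-E=E_v$ there is thus a dark state, with
\begin{equation}
|q\rangle=|o\rangle-(\eta_o/\eta_c)|c\rangle .
\label{q}
\end{equation}
At short range the continuum wave in $o$ and the bound wave in $c$ have the same
shape, and their triplet parts cancel.

The true $W$ is large, but it acts only on this nearly cancelled amplitude. For
$r<R$ the motion is semiclassical and $H_{\rm at}$ is a small perturbation. It
feeds the triplet through
$\langle T|H_{\rm at}|q\rangle=-\Delta\eta_o$. The triplet curve lies below the
quintet, so a time $dt$ along the quintet trajectory adds at most
$\Delta|\eta_o|dt/\hbar$ to the flux-normalized triplet amplitude, whatever phase
$W$ gives it. At time $t$ after the inner turning point this amplitude, relative
to the entrance wave, therefore satisfies
\begin{equation}
|\sigma_T(t)|\lesssim\Delta|\eta_o|\,t/\hbar .
\label{sigma}
\end{equation}
At speeds of 1--4~km/s the pair reaches $R$ after $t_x\approx0.15$~ps. Switching
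on $W$ thus changes $\sigma_T$ at $R$ by at most
$2\Delta|\eta_o|t_x/\hbar$, and the quintet amplitudes only in second order. We
project this change onto $|c\rangle$ and divide by the amplitude $\eta_o/\eta_c$
in Eq.~(\ref{q}). The phase of the wave in $c$ then shifts by
$|\delta\varphi|\lesssim2\eta_c^2\Delta t_x/\hbar$. In the Bose-Fermi block the
small amplitude fed into $d$ is cancelled by an equally small admixture of the
second quintet vector. This is possible because $d$ is far from any level, and it
affects $\delta\varphi$ only in higher order.

The condition for a dark state is now $\chi(\Delta-E)=\tan\delta\varphi$. The
difference of the two sides is continuous in $B$, and by Eq.~(\ref{chi}) it
changes sign. Hence a dark state exists at a field $B_*$ with
\begin{equation}
|\Delta(B_*)-E-E_v|\lesssim2\Delta\,t_x/t_v .
\label{shift}
\end{equation}
The expansion parameter $2\Delta t_x/\hbar$ will be $10^{-5}$ for the Bose-Fermi
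mixture and 0.13 for the Fermi-Fermi mixture.

Equations (\ref{bound}) and (\ref{sigma}) also give the residual loss. We use the
width $\Gamma=0.3\,e^{-r/1.086}$ (atomic units) \cite{garr73,leo01}. Along the
trajectory, which starts near $6\,a_B$, it is roughly $\Gamma_0e^{-t/\tau}$ with
$\tau\approx20$~fs and $\Gamma_0\tau/\hbar\approx1$. Averaging over the radial
oscillations,
\begin{equation}
\beta_0\lesssim\frac L2\int\frac{\Gamma}{\hbar}|\sigma_T|^2dt
\lesssim L\eta_o^2\,\frac{\Gamma_0\tau}{\hbar}\Big(\frac{\Delta\tau}{\hbar}\Big)^2 .
\label{res}
\end{equation}
Physically, the atoms leave the ionization zone before the hyperfine and Zeeman
precession can rebuild a triplet component.

The full field dependence follows from quantum defect theory \cite{qdt} in the
limit $t_x\to0$. At $R$ the quintet components are proportional to $f$, and the
triplet component to $f+\lambda g$. We write $1/\lambda=\rho-iw$, so that
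complete absorption means $\rho=0$ and $w=1$. An ionization probability of 0.975
per passage \cite{ion} confines $w$ to 0.73--1.38; our numbers use complete
absorption. The wave function is
\begin{equation}
\psi=\sum_j(\alpha_jf+\lambda\eta_jXg)|j\rangle,\qquad X=\sum_j\eta_j\alpha_j .
\end{equation}
Decay in a closed channel at height $\Delta_j$ requires
$\alpha_j=\lambda\eta_jX/\chi_j$, with $\chi_j=\chi(\Delta_j-E)$. Eliminating
these amplitudes leaves an entrance wave $f+g\tan\delta$ with
$\eta_o^2\cot\delta=1/\lambda-\sum_{j\ne o}\eta_j^2/\chi_j$. Since
$a-a_Q=-L/(\cot\delta+\cot\vartheta)$, we obtain at low energy
\begin{equation}
a=a_Q-\frac{L\eta_o^2}{\xi-iw},\quad
\xi=\rho+\eta_o^2\cot\vartheta-\sum_{j\ne o}\frac{\eta_j^2}{\chi_j}.
\label{line}
\end{equation}
At a dark field $\xi$ diverges, and the scattering length is $a_Q$, just as for a
stretched pair. Close to it,
\begin{equation}
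K\simeq\frac{4\pi\hbar}{\mu}\,\frac{wL\eta_o^2}{\eta_c^4}
\Big[\frac{(\Delta-E-E_v)\,t_v}{\hbar}\Big]^2 .
\label{quad}
\end{equation}

To obtain numbers we take $C_6=3276.68$ and $C_8=210567$ atomic units
\cite{yan98}. The $^4$He*-$^4$He* quintet potential has 15 levels and scattering
length 7.512~nm \cite{moal06}, which gives $\Phi=46.2445$. Multiplying by the
square roots of the reduced-mass ratios, 0.92706 and 0.86805, yields $\vartheta$,
$a_Q$ and $L$ for our two mixtures (Table~\ref{tab}). The heteronuclear value of
27.0~nm agrees with the \emph{ab initio} $28.8^{+3.9}_{-3.3}$~nm quoted in
Ref.~\cite{mcna06}.

\begin{table}
\caption{Predictions for the two dark mixtures. Rate constants are in cm$^3$/s
and exclude spin-dipole processes. The p-wave entries are upper bounds at $B_*$
for a mean collision energy of $k_B\times1~\mu$K, and scale linearly with that
energy.}
\label{tab}
\begin{ruledtabular}
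\begin{tabular}{lcc}
 & Bose-Fermi & Fermi-Fermi\\
\hline
States & $\mathrm{II}+|{-1}\rangle_4$ & $\mathrm{I}+\mathrm{II}$\\
$\bar a$ (nm) & 1.703 & 1.648\\
$\vartheta$ & 0.0671 & 0.480\\
$a_Q$ (nm) & 27.0 & 4.8\\
$L$ (nm) & 379 & 7.7\\
$E_v/h$ & 4.84 MHz & 68 GHz\\
$t_v$ & 1.1 ns & 3.0 ps\\
$B_*$ & 5.2 G & 2.5 T\\
$\eta_o^2$ at $B_*$ & $1/3$ & $2.2\times10^{-3}$\\
s-wave $K$, $B\to0$ & $4\times10^{-10}$ & $1\times10^{-9}$\\
s-wave $K$ at $B_*$, Eq.~(\ref{res}) & $\lesssim10^{-19}$ & $\lesssim10^{-15}$\\
Range with $K<10^{-14}$ & $\pm30$ mG & $\pm60$ mT\\
p-wave, between components & $4\times10^{-14}$ & 0\\
p-wave, $\mathrm{II}+\mathrm{II}$ & $4\times10^{-13}$ & $2\times10^{-15}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The Bose-Fermi mixture uses the least-bound heteronuclear level. With
$s=\bar a/(a_Q-\bar a)$ its binding energy is \cite{gao04}
\begin{equation}
E_v=\frac{\hbar^2\,(1+0.918s-0.947s^2)}{2\mu(a_Q-\bar a)^2}
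=h\times4.84~\mathrm{MHz},
\label{halo}
\end{equation}
and $t_v=(\hbar/L)|da_Q/dE_v|$. Thus $B_*=3E_v/\gamma=5.2$~G. The shift allowed by
Eq.~(\ref{shift}) is below 0.1\%, so the uncertainty is that of $a_Q$; the
\emph{ab initio} range corresponds to 3.4--5.9~G. Equation~(\ref{quad}) becomes
\begin{equation}
K\simeq2.5\times10^{-10}\Big(\frac{\Delta-E-E_v}{E_v}\Big)^2~\mathrm{cm^3/s}.
\end{equation}
Since $E_v/k_B=232~\mu$K, an rms spread of $1~\mu$K in collision energy raises the
minimum only to $5\times10^{-15}$~cm$^3$/s.

This channel allows a comparison with independent work. Let $a_\epsilon$ be the
scattering length for which Eq.~(\ref{halo}) gives binding energy $\epsilon$, so
that $-1/\chi(\epsilon)=\cot\vartheta+L/(a_\epsilon-a_Q)$. The contribution of
channel $d$ to $\xi$ is small. Equation~(\ref{line}) then takes $a$ from
$(17-0.8i)$~nm at zero field, through 27~nm at $B_*$, to $(27-126i)$~nm near 35~G.
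The elastic cross section grows about sixtyfold. With no adjusted parameter, this
accounts for the size and field range of the variation reported in
Ref.~\cite{hirs21}.

For two fermions $\Delta_{\rm hf}/h$ never falls below 6.35~GHz, so the
least-bound level (0.4~GHz) is out of reach and we use the next one. Writing
$\epsilon=y^3\hbar^2/2\mu r_6^2$, the near-threshold quantization function
\cite{quant} gives, for $y\gg1$,
\begin{equation}
\begin{split}
\arctan\chi={}&0.6468\,y-\frac\pi8+\frac{0.2045}{y}\\
&-0.0876\,\frac{C_8\,y^2}{C_6r_6^2}-\vartheta\pmod\pi .
\end{split}
\end{equation}
The $C_8$ term is the first-order change of the WKB phase integral; its
coefficient is $\mathrm{B}(-\tfrac23,\tfrac12)/12$, with $\mathrm{B}$ the beta
function. Setting the right-hand side equal to $\pi$ gives $y=6.24$, hence
$E_v/h=68$~GHz and $t_v=1.30\,\hbar/E_v$. Equation~(\ref{hf}) then gives
$B_*=2.5$~T. Both Eq.~(\ref{shift}) and the neglected inner part of $V$ give
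relative corrections of order $t_x/t_v$, and we assign an uncertainty of 10\%.

At this field the decoupling of electron and nuclear spins alone would leave
$K\sim10^{-11}$~cm$^3$/s. The interference reduces this to
\begin{equation}
K\simeq2.5\times10^{-12}\Big(\frac{B-B_*}{1~\mathrm{T}}\Big)^2~\mathrm{cm^3/s},
\end{equation}
down to the floor set by Eq.~(\ref{res}). The minimum is so broad that field noise
and thermal averaging are irrelevant. The elastic rate constant
$4\pi a_Q^2\bar v$ is $3\times10^{-11}$~cm$^3$/s at $1~\mu$K. Throughout a window
of 0.12~T it exceeds the s-wave ionization rate more than a thousandfold, as
evaporative cooling requires.

The same method bounds the remaining collisions. In a block with several ionizing
states, $\eta_j$ becomes the vector $P|j\rangle$ and $\rho$ and $w$ become
diagonal matrices. The elimination above then gives
$a-a_Q=-L\eta_o^T(\xi-iw)^{-1}\eta_o$ with $\xi$ real and symmetric. Any further
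open channel only adds a non-negative term to $w$. With
$z=(\xi-iw)^{-1}\eta_o$ we have $\beta=Lz^\dagger wz$, and the Cauchy-Schwarz
inequality yields
\begin{equation}
\beta^2\le|a-a_Q|^2\le\frac{L|\eta_o|^2}{w_{\min}}\,\beta ,
\label{trade}
\end{equation}
where $w_{\min}$ is the smallest eigenvalue of $w$. For Eq.~(\ref{line}) the
second inequality is an equality, so it cannot be improved. It makes the concern
about Feshbach resonances in Ref.~\cite{mcna06} quantitative. In any spin state
and at any field where the short-range limit applies, keeping $K$ below
$10^{-13}$~cm$^3$/s limits $|a-a_Q|$ to about 0.3~nm for $^3$He*-$^4$He* and
0.04~nm for $^3$He*-$^3$He*. Both are about 1\% of $a_Q$. Resonances induced by
the spin-dipole interaction \cite{goos10} are not covered by this bound.

Equation~(\ref{trade}) also implies $\beta\le L|\eta_o|^2/w_{\min}$, which carries
over to p-waves. Their scattering volume is
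$1.064\,\bar a^3[\cot(\vartheta+\delta-\pi/4)-1]$ \cite{idzi10}, so $L$ is
replaced by $L_p=1.064\,\bar a^3/\sin^2(\vartheta-\pi/4)$. Summing the three
partial waves,
\begin{equation}
K_p\le24\pi\nu L_p|\eta_o|^2E/(\hbar w_{\min}),
\end{equation}
with $\nu=1$ for distinguishable atoms and $\nu=2$ for identical fermions (for
which $\dot n=-K_pn^2$). For two atoms in state II,
$|\eta_o|^2=\sin^2\theta\cos^2\theta+\frac13\sin^4\theta$. For
$\mathrm{I}+\mathrm{II}$ the p-wave spin states are symmetric, and both symmetric
states with $M=-2$ are pure quintets, so there is no p-wave ionization at all. The
pairs $\mathrm{I}+\mathrm{I}$ and $|{-1}\rangle_4+|{-1}\rangle_4$ are stretched.

The results are listed in Table~\ref{tab}. Consider $10^{12}$ fermions and
$10^{13}$ bosons per cm$^3$ at a collision energy of $1~\mu$K. The ionization
lifetime of fermions in state II rises from 0.3~ms at zero field to more than 1~s
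at $B_*$. In the Fermi-Fermi mixture, with $10^{12}$~cm$^{-3}$ per component, the
processes treated here allow more than 100~s.

These predictions have limits. We report no experiment, and the lowest measured
$T/T_F$ remains that of Ref.~\cite{thom23}. Equation~(\ref{bound}) is exact for
the model, but the existence and position of $B_*$ and the residual rate rest on
the semiclassical expansion described above. We have not calculated three-body
loss or spin-dipole loss, and either may exceed the rates in Table~\ref{tab}. The
spin-dipole interaction ionizes the short-range quintet wave. Its squared
amplitude in a dark state is $1+\eta_o^2/\eta_c^2$ times that of a stretched pair,
a factor of $5/3$ and 1.002 for our two mixtures. We therefore expect spin-dipole
rates of the same order as for stretched atoms. Finally, both mixtures consist of
high-field seekers and need an optical trap, as already used for He* \cite{rooi11},
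and the Fermi-Fermi mixture needs a superconducting magnet.

In conclusion, we have shown that the protection against Penning ionization behind
the degenerate mixture of Ref.~\cite{mcna06} extends to two mixtures that are not
fully stretched. The Bose-Fermi case can be tested at a few gauss by recording the
ion signal while scanning the field. Locating its minimum to 10~mG would measure
the binding energy of the $^3$He*-$^4$He* dimer to 0.2\%, and with it the
heteronuclear scattering length. At that field fermions could be switched between
states I and II inside a condensate with no change in their interaction with it.
The Fermi-Fermi case would provide a metastable Fermi gas with s-wave collisions.
Such a gas could be evaporated without bosons, avoiding the boson-boson-fermion
losses that shorten the life of the isotopic mixture \cite{mcna06}, and would
bring single-atom detection in momentum space to interacting He* fermions.

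\begin{thebibliography}{99}
\bibitem{shly94} G. V. Shlyapnikov, J. T. M. Walraven, U. M. Rahmanov, and
M. W. Reynolds, Phys. Rev. Lett. \textbf{73}, 3247 (1994).
\bibitem{vass12} W. Vassen \emph{et al.}, Rev. Mod. Phys. \textbf{84}, 175 (2012).
\bibitem{bec01} A. Robert \emph{et al.}, Science \textbf{292}, 461 (2001);
F. Pereira Dos Santos \emph{et al.}, Phys. Rev. Lett. \textbf{86}, 3459 (2001).
\bibitem{mcna06} J. M. McNamara, T. Jeltes, A. S. Tychkov, W. Hogervorst, and
W. Vassen, Phys. Rev. Lett. \textbf{97}, 080404 (2006); arXiv:cond-mat/0606638.
\bibitem{thom23} K. F. Thomas \emph{et al.}, Phys. Rev. A \textbf{107}, 033313
(2023); arXiv:2211.07111.
\bibitem{li26} Z. Li \emph{et al.}, arXiv:2601.06763.
\bibitem{goos10} M. R. Goosen, T. G. Tiecke, W. Vassen, and
S. J. J. M. F. Kokkelmans, Phys. Rev. A \textbf{82}, 042713 (2010);
arXiv:1008.1141.
\bibitem{cock19} D. G. Cocks \emph{et al.}, Phys. Rev. A \textbf{99}, 062712
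(2019); arXiv:1904.01281.
\bibitem{hirs21} T. M. F. Hirsch, D. G. Cocks, and S. S. Hodgman, Phys. Rev. A
\textbf{104}, 033317 (2021); arXiv:2105.12940.
\bibitem{fano} U. Fano, Phys. Rev. \textbf{124}, 1866 (1961); H. Friedrich and
D. Wintgen, Phys. Rev. A \textbf{32}, 3231 (1985).
\bibitem{huts09} J. M. Hutson, M. Beyene, and M. L. Gonz\'alez-Mart\'inez,
Phys. Rev. Lett. \textbf{103}, 163201 (2009).
\bibitem{son22} H. Son \emph{et al.}, Science \textbf{375}, 1006 (2022).
\bibitem{huts07} J. M. Hutson, New J. Phys. \textbf{9}, 152 (2007).
\bibitem{leo01} P. J. Leo, V. Venturi, I. B. Whittingham, and J. F. Babb,
Phys. Rev. A \textbf{64}, 042710 (2001).
\bibitem{rosn70} S. D. Rosner and F. M. Pipkin, Phys. Rev. A \textbf{1}, 571 (1970).
\bibitem{grib93} G. F. Gribakin and V. V. Flambaum, Phys. Rev. A \textbf{48}, 546
(1993).
\bibitem{garr73} B. J. Garrison, W. H. Miller, and H. F. Schaefer, J. Chem. Phys.
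\textbf{59}, 3193 (1973).
\bibitem{qdt} J. P. Burke, C. H. Greene, and J. L. Bohn, Phys. Rev. Lett.
\textbf{81}, 3355 (1998); B. Gao, E. Tiesinga, C. J. Williams, and P. S. Julienne,
Phys. Rev. A \textbf{72}, 042719 (2005).
\bibitem{ion} M. W. M\"uller \emph{et al.}, Z. Phys. D \textbf{21}, 89 (1991);
R. J. W. Stas, J. M. McNamara, W. Hogervorst, and W. Vassen, Phys. Rev. A
\textbf{73}, 032713 (2006).
\bibitem{yan98} Z.-C. Yan and J. F. Babb, Phys. Rev. A \textbf{58}, 1247 (1998).
\bibitem{moal06} S. Moal \emph{et al.}, Phys. Rev. Lett. \textbf{96}, 023203 (2006).
\bibitem{gao04} B. Gao, J. Phys. B \textbf{37}, 4273 (2004).
\bibitem{quant} R. J. LeRoy and R. B. Bernstein, J. Chem. Phys. \textbf{52}, 3869
(1970); D. Comparat, J. Chem. Phys. \textbf{120}, 1318 (2004); H. Friedrich and
P. Raab, Phys. Rev. A \textbf{77}, 012703 (2008).
\bibitem{idzi10} Z. Idziaszek and P. S. Julienne, Phys. Rev. Lett. \textbf{104},
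113202 (2010).
\bibitem{rooi11} R. van Rooij \emph{et al.}, Science \textbf{333}, 196 (2011).
\end{thebibliography}

\end{document}
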